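\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\n}{\mathfrak n}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\begin{document}
\title[Locally Compact Quantum Principal Bundles]{Tannaka-Krein Duality for
Quantum Principal Bundles with Locally Compact Structure Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any locally compact quantum group and $N$ any von Neumann algebra.
Integrable actions of $G$ with fixed point algebra $N$ are shown to be
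equivalent to nondegenerate weak tensor functors from the unitary
representations of $G$ to $N$-bimodules. Quantum principal bundles correspond
to the strong tensor functors among them. For regular $G$, a similar
classification is proved for proper actions on C*-algebras.
\end{abstract}
\maketitle

\section{Introduction}

This paper removes the compactness of the structure group from the
Tannaka-Krein description of quantum principal bundles.

For a compact matrix quantum group $G$, Durdevi\'c \cite{D} showed that a
principal $G$-bundle is equivalent to its system of associated vector bundles,
viewed as a tensor functor from representations of $G$ to bimodules over the
base. For Hopf-Galois extensions, the corresponding theorems are due to Ulbrich
and Schauenburg \cite{U,S}. For operator algebras, the work of Bichon,
De Rijdt and Vaes \cite{BDV} and of Pinzari and Roberts \cite{PR} led to
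Neshveyev's theorem \cite{N}. It classifies all continuous actions of a compact
quantum group, free or not, by weak unitary tensor functors. All these proofs
assemble the total space from finite-dimensional representations and their
conjugates. A noncompact group may have no nontrivial finite-dimensional
unitary representation, and infinite-dimensional ones have no conjugates in
the categorical sense.

Our main result, Theorem~\ref{main}, holds for every locally compact quantum
group $G$ and every von Neumann algebra $N$. Integrable actions with fixed
point algebra $N$ correspond to the normal weak unitary tensor functors which
send the regular representation to an $N$-bimodule faithful on both sides. The
correspondence is an equivalence of categories, and an action is a principal
bundle exactly when its functor is strong. No regularity, amenability or
separability is assumed. Theorem~\ref{cstar} is a C*-algebraic counterpart for
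regular $G$. It classifies proper actions in the sense of Rieffel and Meyer,
and for compact $G$ it becomes Neshveyev's theorem.

The closest noncompact results known to us are the following. De Commer
developed Galois actions, which are our principal bundles \cite{DC1}. His
theory of Galois co-objects \cite{DC2} covers, in another language, the case
$N=\C$ of a strong functor restricted to the regular representation. De Ro
\cite{DR} described the module functors between the module categories of two
\emph{given} actions. Like him, we use Fell absorption in place of
semisimplicity. For abelian groups, Buss and Meyer \cite{BM} related proper
actions to Fell bundles. The idea of building a von Neumann algebra from an
action of a representation category goes back to Roberts \cite{Ro}.

Section~2 constructs the functor of an action, and Section~3 recovers the
action from the functor. Section~4 contains examples, a characterization of
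the module categories that come from actions, and the C*-algebraic theorem.

Two remarks delimit the results. The faithfulness condition is automatic for
compact groups, but neither half of it can be omitted even for
$G=\mathbb Z$. Also, our bases are operator algebras, whereas \cite{D} allows
abstract *-algebras. We claim nothing about the latter.

\section{Structure of the Associated Bundles}

Until Section~\ref{top}, tensor products of algebras are von Neumann tensor
products. The word ``weak'' means $\sigma$-weak, and $\Lin$ denotes bounded
(adjointable) operators. A vector $e$ of a Hilbert space $L$ is identified with
a map $\C\to L$. For a von Neumann algebra $B\subseteq\Lin(K)$, a \emph{column}
is an element $X$ of $\Lin(\C,L)\ot B\subseteq\Lin(K,L\ot K)$. Its
\emph{components} are the operators $(e^*\ot1)X\in B$.

Let $G=(A,\Delta)$ be a locally compact quantum group. We recall what we need
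from \cite{KV}. Let $\psi$ be the right Haar weight, with GNS map
$\Lambda\colon\n_\psi\to H$, and let $\hat A\subseteq\Lin(H)$ be the dual
algebra. The multiplicative unitaries $V\in\hat A'\ot A$ and $W\in A\ot\hat A$
satisfy
\begin{gather*}
(\id\ot\omega)(V)\Lambda(a)=\Lambda\bigl((\id\ot\omega)\Delta(a)\bigr),\qquad
\Delta(a)=V(a\ot1)V^*=W^*(1\ot a)W,\\
(\id\ot\Delta)(V)=V_{12}V_{13},\qquad(\Delta\ot\id)(W)=W_{13}W_{23}.
\end{gather*}
The slices of $V$ are weakly dense in $\hat A'$ and in $A$, and
$A'\cap\hat A=\C$. The two modular conjugations define an involutive
automorphism $\kappa=\mathrm{Ad}(J\hat J)$ of $\Lin(H)$, with $\kappa(A)=A'$
and $(\kappa\ot\id)(V)=W_{21}$. Hence
\begin{equation}\label{kappa}
V^*(\kappa(a)\ot1)V=(\kappa\ot\id)\Delta^{\mathrm{op}}(a)\qquad(a\in A).
\end{equation}

Let $R(G)$ be the category of all unitary representations
$u\in\Lin(H_u)\ot A$, $(\id\ot\Delta)(u)=u_{12}u_{13}$, with the product
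$u\times v=u_{13}v_{23}$ and the unit $\one$. A Hilbert space is regarded as a
trivial representation. We write $\rho$ for the object $(H,V)$, so that
$\Mor(\rho,\rho)=\hat A$. Put $\tilde u=(\id\ot\kappa)(u)$, and let $\Sigma$ be
the flip. We have $V_{23}u_{12}V_{23}^*=u_{12}u_{13}$ and, by \eqref{kappa},
$V_{23}^*\tilde u_{12}V_{23}=u_{13}\tilde u_{12}$. These identities give the
unitary morphisms of Fell absorption,
\begin{equation}\label{fell}
u\in\Mor(u\times\rho,H_u\times\rho),\qquad
\sigma_u=\tilde u^*\Sigma\in\Mor(\rho\times u,H_u\times\rho).
\end{equation}
Thus $u\times\rho$ and $\rho\times u$ are multiples of $\rho$. Both morphisms
are natural in $u$, and
\begin{equation}\label{sigma}
\sigma_{u\times v}=(1\ot\sigma_v)(\sigma_u\ot1).
\end{equation}

For $e,h\in H_u$ put $u_{e,h}=(e^*\ot1)u(h\ot1)\in A$. Call $e$ \emph{bounded}
if $t_eh=\Lambda(u_{e,h})$ defines a bounded operator $t_e\colon H_u\to H$. In
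this case $t_e\in\Mor(u,\rho)$, by the formula defining $V$. If
$f\in\Mor(v,u)$, then $f^*e$ is bounded too, and $t_{f^*e}=t_ef$.

\begin{lem}\label{bounded}
The bounded vectors of $\rho$ are dense in $H$. The corresponding operators
$t_e$ form a weakly dense right ideal of $\hat A$.
\end{lem}
\begin{proof}
Let $e=\kappa(a)^*e_0$ with $a\in\n_\psi$ and $e_0\in H$. By \eqref{kappa} and
the invariance of $\psi$,
$$\psi(V_{e,h}^*V_{e,h})\le\|e_0\|^2\,\psi(a^*a)\,\|h\|^2 .$$
This proves the first assertion. The $t_e$ form a nonzero right ideal. Its weak
closure is $q\hat A$, where $q$ projects onto the closed span of their ranges.

Let $e\in H$ be bounded and let $e',h',h\in H$. Then
$$\Lambda\bigl((\rho\times\rho)_{e'\ot e,\,h'\ot h}\bigr)=V_{e',h'}\,t_eh
=(e'^*\ot1)V(1\ot t_e)(h'\ot h).$$
Since $\Lambda$ is closed, $e'\ot e$ is bounded. Choose isometries
$s_j\in\Mor(\rho,\rho\times\rho)$ with $\sum s_js_j^*=1$. The operator
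$t_{e'\ot e}=\sum_jt_{s_j^*(e'\ot e)}s_j^*$ has its range in $qH$. So $qH$ is
invariant under all $V_{e',h'}$. Therefore $q\in A'\cap\hat A=\C$, and $q=1$.
\end{proof}

For a von Neumann algebra $N$, let $\Phi_N$ be the category of self-dual right
Hilbert $N$-modules with a normal unital left action of $N$. We use the
following facts about a self-dual module $\E$ \cite{P,R1}. It has a predual.
Bounded module maps are adjointable, and $\Lin(\E)$ is a von Neumann algebra.
This algebra acts normally and faithfully on $\E\ot_NK_0$ whenever $N$ acts so
on $K_0$. A submodule is weakly dense iff its orthogonal complement is zero. A
module of Hilbert space operators, with inner product $X^*Y$, is self-dual iff
it is weakly closed. Finally, if the right action of $N$ on $\E$ is faithful,
there are $\eta_i\in\E$ with
\begin{equation}\label{full}
\textstyle\sum_i\langle\eta_i,\eta_i\rangle=1.
\end{equation}
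To see this, take a maximal family for which the $\langle\eta_i,\eta_i\rangle$
are nonzero orthogonal projections, and use the polar decomposition.

An \emph{action} $P=(B,\alpha)$ is a normal unital injective *-homomorphism
$\alpha\colon B\to A\ot B$ with $(\id\ot\alpha)\alpha=(\Delta\ot\id)\alpha$. Its
\emph{base} is $N=\{b:\alpha(b)=1\ot b\}$. Its crossed product $Q$ is the von
Neumann algebra generated by $\alpha(B)$ and $\hat A\ot1$. The biduality
theorem \cite[Theorems 2.6 and 2.7]{V} gives
\begin{gather}
\Lin(H)\ot B=\bigl(\alpha(B)\cup\Lin(H)\ot1\bigr)'',\label{bid1}\\
Q=\bigl\{z\in\Lin(H)\ot B:(\id\ot\alpha)(z)=V_{12}z_{13}V_{12}^*\bigr\}.
\label{bid2}
\end{gather}

The bundle associated with $u\in R(G)$ is the space of equivariant columns
$$\E_u=\bigl\{X\in\Lin(\C,H_u)\ot B:(\id\ot\alpha)(X)=u_{12}X_{13}\bigr\}.$$
It is an object of $\Phi_N$, with inner product $X^*Y$ and left action
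$(1\ot n)X$. We have $\E_\one=N$. For $f\in\Mor(u,v)$, $X\in\E_u$, $Y\in\E_v$
and $Z\in\E_{u\times v}$, the defining relation shows that
\begin{equation}\label{ops}
(f\ot1)X\in\E_v,\qquad X\cdot Y:=X_{13}Y_{23}\in\E_{u\times v},\qquad
X_{13}^*Z\in\E_v .
\end{equation}
By \eqref{bid2} we also have $Q\E_\rho\subseteq\E_\rho$ and
$\E_\rho\E_\rho^*\subseteq Q$.

The map $T=(\psi\ot\id)\alpha$ is a faithful normal operator valued weight from
$B$ to $N$ \cite[Proposition 1.3]{V}. Let $\n$ be the left ideal of those $x$
for which $T(x^*x)$ is bounded. The action is \emph{integrable} if $\n$ is
weakly dense. For $x\in\n$ there is a column
$\Gamma(x)=(\Lambda\ot\id)\alpha(x)$, determined by
$(\id\ot\omega)\Gamma(x)=\Lambda((\id\ot\omega)\alpha(x))$ for $\omega\in B_*$.
It satisfies
$$\Gamma(x)^*\Gamma(x)=T(x^*x),\qquad\Gamma(bxn)=\alpha(b)\Gamma(x)n
\qquad(b\in B,\ n\in N).$$
In particular $\Gamma$ is injective. Slicing and using the formula defining
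$V$, we get $\Gamma(x)\in\E_\rho$.

An integrable action on $B\subseteq\Lin(K)$ is a \emph{principal bundle} if the
ranges of the $\Gamma(x)$ span a dense subspace of $H\ot K$. This does not
depend on $K$. For $K=L^2(B)$ it says that the Galois isometry of \cite{DC1} is
unitary.

The next proposition belongs to a circle of ideas going back to Connes and
Takesaki \cite{CT}. Compare also the proof of \cite[Proposition 6.4]{V}.

\begin{pro}\label{int}
Let $P$ be an action.

{\rm(i)} The space $\Gamma(\n)$ is weakly dense in $\E_\rho$.

{\rm(ii)} $P$ is integrable iff the right action of $N$ on $\E_\rho$ is
faithful.

{\rm(iii)} If $P$ is integrable, then $\alpha(b)\E_\rho=0$ implies $b=0$, and
the components of the elements of $\E_\rho$ generate $B$.
\end{pro}
\begin{proof}
Let $X\in\E_\rho$, let $e\in H$ be bounded, and put $x=(e^*\ot1)X$. Then
$(\id\ot\omega)\alpha(x)=V_{e,(\id\ot\omega)(X)}$. For $k\in K$ and an
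orthonormal basis $(k_j)$ of $K$, it follows that
$$\psi\bigl((1\ot k^*)\alpha(x^*x)(1\ot k)\bigr)
=\sum_j\|t_e(1\ot k_j^*)Xk\|^2=\|(t_e\ot1)Xk\|^2 .$$
Hence $x\in\n$ and $\Gamma(x)=(t_e\ot1)X$. Lemma~\ref{bounded} now gives (i).

Write the weak closure of $\n$ as $Bq$, with $q$ a projection. Bounded vectors
are dense, so the above shows that $X(1-q)=0$ for all $X\in\E_\rho$. If the
right action is faithful, \eqref{full} gives $q=1$.

Conversely, let $\n$ be dense. If $\E_\rho n=0$, then $\Gamma(\n n)=0$, and so
$n=0$. If $\alpha(b)\E_\rho=0$, then $\Gamma(b\n)=0$, and so $b=0$. Let $B_1$
be the von Neumann algebra generated by the components of $\E_\rho$. If
$\omega\in B_*$ vanishes on $B_1$, then $(\id\ot\omega)\Gamma=0$. So
$(\id\ot\omega)\alpha$ vanishes on $\n$, and hence on $B$. This shows that
$\alpha(B)\subseteq A\ot B_1$, and \eqref{bid1} gives $B_1=B$.
\end{proof}

We now axiomatize the operations \eqref{ops}. The axioms are those of
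Neshveyev \cite[Definition 2.1]{N}, with normality added.

\smallskip
{\it(rep1)} A linear *-functor $R(G)\to\Phi_N$ is given, written
$u\mapsto\E_u$ and $f\mapsto f_\star$. It is normal on each $\Mor(u,u)$, and
$\E_\one=N$.

\smallskip
{\it(rep2)} Associative bilinear products $\E_u\times\E_v\to\E_{u\times v}$ are
given. They are the module operations when $u$ or $v$ is $\one$, and
$$(f\ot g)_\star(\xi\cdot\eta)=f_\star\xi\cdot g_\star\eta,\qquad
\langle\xi\cdot\eta,\xi'\cdot\eta'\rangle
=\bigl\langle\eta,\langle\xi,\xi'\rangle\eta'\bigr\rangle .$$

{\it(rep3)} For $\xi\in\E_u$, the adjoints of the maps
$S_\xi\eta=\xi\cdot\eta$ satisfy
$S_\xi^*(\zeta\cdot\eta)=(S_\xi^*\zeta)\cdot\eta$ for all
$\zeta\in\E_{u\times v}$ and $\eta\in\E_w$.

\begin{defn}
Such a system $\tau$ is a \emph{weak tensor functor} over $N$. It is
\emph{nondegenerate} if the left and the right action of $N$ on $\E_\rho$ are
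both faithful. It is \emph{strong} if $\E_u\cdot\E_v$ spans a weakly dense
subspace of $\E_{u\times v}$ for all $u,v$.
\end{defn}

In the strong case {\it(rep3)} follows from {\it(rep2)}, since its two sides
have the same inner product with every $\zeta'\cdot\eta'\in\E_v\cdot\E_w$. So
strong functors are just normal unitary tensor functors.

A \emph{morphism} $\tau\to\tau'$, where the bases may differ, is a natural
family of weakly continuous linear maps $m\colon\E_u\to\E'_u$ such that
$$m(1)=1,\qquad m(\xi\cdot\eta)=m\xi\cdot m\eta,\qquad
m(S_\xi^*\zeta)=S_{m\xi}^*m\zeta .$$
It restricts to a normal unital *-homomorphism $N\to N'$. The isomorphisms that
are the identity on $N$ are the unitary monoidal natural isomorphisms.

For the associated bundles of an action we have $S_X^*Z=X_{13}^*Z$, and the
axioms are immediate. Together with Proposition~\ref{int}, this gives the
conclusion of this section.

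\begin{pro}
The associated bundles of an action $P$ form a weak tensor functor $\tau_P$. It
is nondegenerate iff $P$ is integrable.\qed
\end{pro}

\section{Reconstruction of the Action}

We shall invert the assignment $P\mapsto\tau_P$. For compact $G$ one computes
the associated bundles of a reconstructed algebra by averaging over the group.
The following criterion replaces that step.

\begin{pro}\label{rigid}
Let $P=(B,\alpha)$ be an action. Let $\D_u\subseteq\E_u$ be weakly closed
subspaces, jointly stable under the three operations \eqref{ops}. Assume that
their components generate $B$, and that $\sum_iY_i^*Y_i=1$ for some
$Y_i\in\D_\rho$. Then $\D_u=\E_u$ for every $u$, and $P$ is integrable.
\end{pro}
\begin{proof}
The elements $z\in\Lin(H)\ot B$ such that $z$ and $z^*$ preserve $\D_\rho$ form
a von Neumann algebra. It contains $\hat A\ot1$. Let $b=(e^*\ot1)X$ with
$X\in\D_u$. By \eqref{fell}, the operator $f=(e^*\ot1)u$ belongs to
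$\Mor(u\times\rho,\rho)$, and $\alpha(b)=(f\ot1)X_{13}$. For $Y\in\D_\rho$,
both
$$\alpha(b)Y=(f\ot1)(X\cdot Y)\quad\text{and}\quad
\alpha(b)^*Y=X_{13}^*(f^*\ot1)Y$$
lie in $\D_\rho$. Therefore $Q\D_\rho\subseteq\D_\rho$.

If $X\in\E_\rho$, then $XY_i^*\in Q$, so $X=\sum_i(XY_i^*)Y_i\in\D_\rho$. Next,
let $w$ be a multiple of $\rho$, and choose $s_j\in\Mor(\rho,w)$ with
$\sum s_js_j^*=1$. Every $Z\in\E_w$ equals $\sum_j(s_j\ot1)(s_j^*\ot1)Z$, and
so lies in $\D_w$.

Finally, let $u$ be arbitrary and $X\in\E_u$. Then
$Y_i\cdot X\in\E_{\rho\times u}=\D_{\rho\times u}$, and
$$X=\sum_i(Y_i)_{13}^*(Y_i\cdot X)\in\D_u .$$
Integrability follows from Proposition~\ref{int}(ii).
\end{proof}

Now let $\tau$ be an abstract weak tensor functor over $N$. Fix a faithful
normal representation of $N$ on $K_0$, and put $K_u=\E_u\ot_NK_0$ and
$K=K_\rho$. The maps $f_\star$ and $S_\xi$ induce operators between these
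Hilbert spaces, denoted by the same symbols. The axioms give
\begin{equation}\label{rules}
\begin{gathered}
S_{\xi\cdot\eta}=S_\xi S_\eta,\qquad S_\xi^*S_\zeta=S_{S_\xi^*\zeta},\\
(f\ot g)_\star S_\xi=S_{f_\star\xi}\,g_\star,\qquad
S_\xi^*(1\ot g)_\star=g_\star S_\xi^* .
\end{gathered}
\end{equation}

The formula $\pi(a)=a_\star$ defines a normal unital representation of $\hat A$
on $K$. For a Hilbert space $L$, the map $e\ot k\mapsto(e\ot1)_\star k$ is an
isometry $L\ot K\to K_{L\times\rho}$. It is onto by normality, and we treat it
as an identification. Comparing matrix entries, we find
$$g_\star=(\id\ot\pi)(g)\quad\text{for}\quad
g\in\Mor(L\times\rho,L'\times\rho)=\Lin(L,L')\ot\hat A .$$
In particular $W$ is an endomorphism of $H\times\rho$, and
$W_\star=(\id\ot\pi)(W)\in A\ot\Lin(K)$. Since
$(\Delta\ot\id)(W)=W_{13}W_{23}$, the formula
$$\alpha(b)=(W_\star)^*(1\ot b)W_\star$$
defines an action on $\Lin(K)$. For $\xi\in\E_u$ we regard $u$ as the morphism
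in \eqref{fell}, and put
$$X_\xi=u_\star S_\xi\colon K\to H_u\ot K .$$

\begin{pro}\label{columns}
For $n\in N$, the operator $X_n$ is the left action of $n$ on $K$. For
$\xi\in\E_u$, $\eta\in\E_v$, $\zeta\in\E_{u\times v}$ and $f\in\Mor(u,v)$,
\begin{gather*}
X_{f_\star\xi}=(f\ot1)X_\xi,\qquad
X_{\xi\cdot\eta}=(X_\xi)_{13}(X_\eta)_{23},\qquad
X_{S_\xi^*\zeta}=(X_\xi)_{13}^*X_\zeta,\\
(\id\ot\alpha)(X_\xi)=u_{12}(X_\xi)_{13}.
\end{gather*}
\end{pro}
\begin{proof}
The assertion about $X_n$ is part of {\it(rep2)}. The first identity follows
from \eqref{rules} and $v(f\ot1)=(f\ot1)u$.

Let $L$ be a Hilbert space, and consider
$u_{13}\in\Mor(u\times L\times\rho,H_u\times L\times\rho)$. For $e\in L$,
$$(u_{13})_\star S_\xi(e\ot1)_\star
=\bigl(u_{13}(1\ot e\ot1)\bigr)_\star S_\xi
=(1\ot e\ot1)_\star u_\star S_\xi .$$
This means that
\begin{equation}\label{ampl}
(X_\xi)_{13}=(u_{13})_\star S_\xi\colon L\ot K\to H_u\ot L\ot K .
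\end{equation}
Taking $L=H_v$ and using \eqref{rules}, we get
\begin{align*}
X_{\xi\cdot\eta}&=(u_{13})_\star(1\ot v)_\star S_\xi S_\eta
=(u_{13})_\star S_\xi\,v_\star S_\eta=(X_\xi)_{13}(X_\eta)_{23},\\
(X_\xi)_{13}^*X_\zeta&=S_\xi^*(1\ot v)_\star S_\zeta
=v_\star S_\xi^*S_\zeta=X_{S_\xi^*\zeta}.
\end{align*}
Taking $L=H$, we get
\begin{align*}
(\id\ot\alpha)(X_\xi)&=(W_{23}^*)_\star(u_{13})_\star S_\xi W_\star
=(W_{23}^*u_{13}W_{23})_\star S_\xi\\
&=(u_{12}u_{13})_\star S_\xi=u_{12}(X_\xi)_{13}.
\end{align*}
In the last step, $u_{12}$ is an endomorphism of $H_u\times H\times\rho$ that
acts on the two trivial factors only.
\end{proof}

Let $B\subseteq\Lin(K)$ be the von Neumann algebra generated by the components
of all the $X_\xi$. The last identity shows that $\alpha(B)\subseteq A\ot B$.
So $P_\tau=(B,\alpha)$ is an action.

\begin{pro}\label{exist}
If $\tau$ is nondegenerate, then $P_\tau$ is integrable, its base is $N$, and
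$\xi\mapsto X_\xi$ is an isomorphism of $\tau$ onto the functor of $P_\tau$.
\end{pro}
\begin{proof}
Left faithfulness lets us identify $N$ with a von Neumann subalgebra of
$\Lin(K)$. By Proposition~\ref{columns}, $X_{\xi n}=X_\xi n$ and
$X_\xi^*X_{\xi'}=\langle\xi,\xi'\rangle$. So $\D_u=\{X_\xi:\xi\in\E_u\}$ is a
self-dual $N$-module, and is therefore weakly closed. The same proposition
shows that the $\D_u$ consist of equivariant columns and are stable under
\eqref{ops}. Right faithfulness and \eqref{full} provide the elements $Y_i$ of
Proposition~\ref{rigid}. Hence $\D_u$ is the whole associated bundle of
$P_\tau$. The case $u=\one$ identifies the base.
\end{proof}

A \emph{morphism of actions} is a normal unital equivariant *-homomorphism
$\theta$. It induces the morphism $X\mapsto(\id\ot\theta)(X)$ of functors.

\begin{pro}\label{morph}
Let $P$ and $P'$ be integrable actions. Every morphism
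$m\colon\tau_P\to\tau_{P'}$ is induced by exactly one morphism of actions.
\end{pro}
\begin{proof}
Uniqueness follows from Proposition~\ref{int}(iii). For existence, put
$\D_u=\{X\oplus mX:X\in\E_u\}$, and let $B_m\subseteq B\oplus B'$ be the von
Neumann algebra generated by the components of these columns. The action
$\alpha\oplus\alpha'$ restricts to an action $\alpha_m$ on $B_m$. The spaces
$\D_u$ are weakly closed and stable under \eqref{ops}. Choose $Y_i\in\E_\rho$
with $\sum Y_i^*Y_i=1$. Since $m$ is normal on $N$, the columns
$Y_i\oplus mY_i$ satisfy the same relation. By Proposition~\ref{rigid},
$\alpha_m$ is integrable and its associated bundles are the $\D_u$.

Suppose that $c=0\oplus b'\in B_m$. For $Y\in\D_\rho$, the column
$\alpha_m(c)Y$ lies in $\D_\rho$ and has first coordinate zero, so it vanishes.
By Proposition~\ref{int}(iii), $c=0$. Thus the projection $B_m\to B$ is
injective. It is onto, because the components of $\E_\rho$ generate $B$. So
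$B_m$ is the graph of a morphism $\theta\colon B\to B'$, and $\theta$ induces
$m$.
\end{proof}

We arrive at the main result.

\begin{thm}\label{main}
Let $G$ be a locally compact quantum group. The assignment $P\mapsto\tau_P$ is
a base-preserving equivalence from the category of integrable actions of $G$ on
von Neumann algebras to the category of nondegenerate weak tensor functors on
$R(G)$. For an integrable action $P$ the following are equivalent:

{\rm(a)} $P$ is a principal bundle;

{\rm(b)} $\tau_P$ is strong;

{\rm(c)} $\E_\rho\cdot\E_\rho$ spans a weakly dense subspace of
$\E_{\rho\times\rho}$.
\end{thm}
\begin{proof}
The equivalence of categories is given by Propositions~\ref{exist} and
\ref{morph}. Let $p_u\in\Lin(H_u)\ot B$ be the projection onto the closed span
of the ranges of the elements of $\E_u$. By Proposition~\ref{int}(i), condition
(a) says that $p_\rho=1$.

Assume (a). Then $p_{\rho\times u}=1$, since $\rho\times u$ is a multiple of
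$\rho$. Take $Y_i\in\E_\rho$ with $\sum Y_i^*Y_i=1$. We have
$(Y_i)_{13}^*\E_{\rho\times u}\subseteq\E_u$. So the range of $p_u$ contains
the ranges of all the $(Y_i)_{13}^*$, and
\begin{equation}\label{pu}
p_u=1\quad\text{for every }u .
\end{equation}
Consequently the ranges of the products $X_{13}Y_{23}$, with $X\in\E_u$ and
$Y\in\E_v$, span a dense subspace. An element of $\E_{u\times v}$ orthogonal to
all these products is then zero. This proves (b), which contains (c).

Assume (c). By the first part we may take $P=P_\tau$ with $\tau\cong\tau_P$.
The ranges of the operators $S_\xi\colon K\to K_{\rho\times\rho}$, for
$\xi\in\E_\rho$, span a dense subspace. Since $V_\star$ is unitary, so do the
ranges of the operators $X_\xi=V_\star S_\xi$. Hence $p_\rho=1$.
\end{proof}

\section{Examples and Variations}

\subsection{Bundles over a Point or a Factor}
If $N$ is a factor, nondegeneracy just means $\E_\rho\ne0$. For a strong functor
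this is equivalent to faithfulness on morphisms. Indeed, if $\E_\rho\ne0$, then
\eqref{pu} shows that $f_\star=0$ implies $f=0$, and the converse is clear. So
principal bundles over a factor $N$ correspond to faithful normal unitary
tensor functors $R(G)\to\Phi_N$.

For $N=\C$, Galois objects correspond to faithful normal unitary fiber
functors. Integrable ergodic actions correspond to weak tensor functors into
Hilbert spaces with $\E_\rho\ne0$. These are the locally compact forms of the
duality theorems of \cite{BDV} and \cite{PR}.

\subsection{Degenerate Functors}
Let $G=\mathbb Z$. A representation is a single unitary operator. Write
$H_u=H_u^p\oplus H_u^c$ for its pure point and continuous parts. The
convolution of an atomless measure with any measure is atomless, so
\begin{gather*}
H^p_{u\times v}=H_u^p\ot H_v^p,\\
H^c_{u\times v}=(H_u\ot H_v^c)\oplus(H_u^c\ot H_v^p)
=(H_u^c\ot H_v)\oplus(H_u^p\ot H_v^c).
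\end{gather*}
For $N=\C^2$, the objects of $\Phi_N$ are $2\times2$ arrays of Hilbert spaces,
which are tensored like matrices. The above identities show that
$$u\mapsto\begin{pmatrix}H_u&H_u^c\\0&H_u^p\end{pmatrix}
\qquad\text{and}\qquad
u\mapsto\begin{pmatrix}H_u&0\\H_u^c&H_u^p\end{pmatrix}$$
are faithful normal unitary tensor functors. We have $H_\rho^p=0$. So $\E_\rho$
is faithful only on the right in the first case, and only on the left in the
second. Neither functor comes from an integrable action. By
Proposition~\ref{int}, the first comes from no action at all.

\subsection{Change of the Structure Group}
Let $P$ be a principal $G$-bundle and let $u\ne0$. Then $\E_u$ is faithful on
the left by \eqref{pu}. It is also faithful on the right: if $\E_un=0$, then
$\E_{\rho\times u}n=0$ because $\tau_P$ is strong, and so $\E_\rho n=0$.

Let $G'$ be a second locally compact quantum group, with regular representation
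$\rho'$. Let $\Theta\colon R(G')\to R(G)$ be a normal unitary tensor functor
with $\Theta(\rho')\ne0$. By the preceding paragraph $\tau_P\circ\Theta$ is
nondegenerate. It therefore defines a principal $G'$-bundle with the same base
as $P$. The functor $\Theta$ need not come from a homomorphism of groups.

Suppose now that $\Theta$ is an equivalence. Then $\Theta(\rho')\times\rho$ is
a multiple both of $\rho$ and of $\Theta(\rho')$, by \eqref{fell} for $G$ and
for $G'$. Hence composition with $\Theta$ preserves and reflects the
nondegeneracy of weak tensor functors. So the category of integrable actions
depends only on the abstract unitary tensor category $R(G)$.

\subsection{Module Categories}
Let $\Mod(N)$ be the category of normal unital representations of $N$. An
\emph{$R(G)$-module structure} on it is a bifunctor
$(u,K)\mapsto u\triangleright K$, which is linear, *-preserving and normal in
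each variable, together with coherent natural unitaries
$u\triangleright(v\triangleright K)\cong(u\times v)\triangleright K$ and
$\one\triangleright K\cong K$.

Any action, integrable or not, gives such a structure on $\Mod(Q)$. For
$z\in Q$ put
$$\delta_u(z)=(\sigma_u\ot1)z_{13}(\sigma_u^*\ot1)
=\tilde u_{12}^*(1\ot z)\tilde u_{12}.$$
By \eqref{fell} and \eqref{bid2}, $\delta_u(z)\in\Lin(H_u)\ot Q$. We let $Q$
act on $u\triangleright K=H_u\ot K$ through $\delta_u$. This is associative by
\eqref{sigma}. Up to left-right conventions, these are the module categories
studied in \cite{DR}. The next result characterizes them. For compact $G$, see
\cite{DY,N}.

\begin{pro}
An $R(G)$-module category $\Mod(N)$ is equivalent to the module category
$\Mod(Q)$ of some action iff the functor $\rho\triangleright(\,\cdot\,)$ sends
nonzero representations to nonzero ones and faithful representations to
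faithful ones. The action can then be chosen to be a principal bundle over $N$.
\end{pro}
\begin{proof}
Both conditions hold in $\Mod(Q)$, since $\delta_\rho$ is unital and injective.
They are invariant under equivalence, since the faithful representations are
exactly the generators.

For the converse we use Rieffel's theorem \cite[\S5]{R1}: the normal
*-endofunctors of $\Mod(N)$ are, up to unitary isomorphism, the functors
$\E\ot_N(\,\cdot\,)$ with $\E\in\Phi_N$, and their natural transformations are
the bounded bimodule maps. Hence $u\triangleright K=\E_u\ot_NK$ for a strong
functor $\tau$. The two conditions give the right and the left faithfulness of
$\E_\rho$. By Theorem~\ref{main}, we may assume that $\tau=\tau_P$ for a
principal bundle $P$.

The span of $\E_\rho\E_\rho^*$ is an ideal of $Q$ with support $p_\rho=1$. So
$\E_\rho$ is a Morita equivalence between $Q$ and $N$, and
$\E_\rho\ot_N(\,\cdot\,)$ is an equivalence $\Mod(N)\to\Mod(Q)$. Consider the
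natural unitaries
$$\E_\rho\ot_N\E_u\ot_NK\to H_u\ot(\E_\rho\ot_NK),\qquad
Y\ot X\ot k\mapsto(\sigma_u\ot1)(Y\cdot X)\ot k .$$
They intertwine $z$ with $\delta_u(z)$, and they are coherent by \eqref{sigma}.
So the equivalence is a module functor.
\end{proof}

\subsection{Proper Actions on C*-algebras}\label{top}
In this subsection tensor products of C*-algebras are minimal, and square
brackets denote norm-closed linear spans. Let $C\subseteq A$ and
$\hat C\subseteq\hat A$ be the norm closures of the slices of $W$, and let
$\K=\K(H)$ be the compact operators. Recall that $V\in M(\K\ot C)$ and
$W\in M(\K\ot\hat C)$. We assume that $G$ is \emph{regular} \cite{BS}: the
operators
$$k_{e,h}=(e^*\ot1)V(1\ot h)\qquad(e,h\in H)$$
have closed span $\K$. All locally compact groups, their duals, and all compact
and discrete quantum groups are regular.

A \emph{continuous action} on a C*-algebra $B$ is an injective coassociative
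*-homomorphism $\alpha\colon B\to M(C\ot B)$ with
$[(C\ot1)\alpha(B)]=C\ot B$. Its reduced crossed product is the C*-algebra
$Q_r=[(\hat C\ot1)\alpha(B)]$. A \emph{proper action} is a continuous action
together with a closed space $\F\subseteq\Lin(B,H\ot B)$ of operators
satisfying $(\id\ot\alpha)(X)=V_{12}X_{13}$, such that
$$Q_r\F\subseteq\F,\qquad\F\F^*\subseteq Q_r,\qquad[\F^*(H\ot B)]=B .$$
Its base is the generalized fixed point algebra $N=[\F^*\F]\subseteq M(B)$. This
is Meyer's form \cite{M} of Rieffel's notion \cite{R2}. For quantum groups, see
Buss \cite{Bu}.

A \emph{C*-functor} over a C*-algebra $N$ is defined by
{\it(rep1)--(rep3)}, with the following changes. The $\E_u$ are right Hilbert
$N$-modules with a nondegenerate adjointable left action. The maps $f_\star$ and
$S_\xi$ are required to be adjointable. Normality is replaced by the continuity
of each map $f\mapsto f_\star\xi$ on bounded sets, from the strong* topology to
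the norm topology. We consider two further conditions.

\smallskip
{\it(c1)} The module $\E_\rho$ is full, and its left action is faithful.

\smallskip
{\it(c2)} For $\xi,\eta\in\E_\rho$, the operator $S_\xi S_\eta^*$ on
$\E_{\rho\times\rho}$ lies in the closed span of the operators
$(f\ot1)_\star S_\zeta$. Here $\zeta\in\E_\rho$, and
$f=(e^*\ot a)V\in\Mor(\rho\times\rho,\rho)$ with $e\in H$ and $a\in\hat C$.

\smallskip
The second condition is an approximate form of Frobenius reciprocity.

\begin{thm}\label{cstar}
Let $G$ be regular and let $N$ be a C*-algebra. Isomorphism classes of proper
actions with base $N$ correspond bijectively to unitary monoidal isomorphism
classes of C*-functors over $N$ satisfying {\it(c1)} and {\it(c2)}.
Isomorphisms are understood to be the identity on $N$. The functor of
$(B,\alpha,\F)$ is
\begin{equation}\label{Fu}
\F_u=[\F_{13}^*\widetilde\F_u],\qquad\text{where}\quad
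\widetilde\F_u=[(\sigma_u^*\ot1)(H_u\ot\F)],
\end{equation}
with the operations \eqref{ops}.
\end{thm}
\begin{proof}
We shall use three identities. Let $X,Y$ be columns equivariant for $\rho$, and
let $b=(e^*\ot1)X$. Then
\begin{gather}
X_{13}^*V_{12}^*(e\ot Y)=\alpha(b)^*Y,\qquad
\alpha(b)(h\ot1)=(k_{e,h}\ot1)X,\label{i1}\\
(1\ot h^*\ot1)V_{12}^*(e\ot Y)=(k_{e,h}^*\ot1)Y.\label{i2}
\end{gather}
Suppose that the components of a space $\F$ of such columns span a dense
subspace of a nondegenerate C*-algebra $B\subseteq\Lin(K)$. Then
$[(\K\ot1)\F]=[H\ot B]$. So \eqref{i2} and regularity give, for
$z\in\Lin(H\ot K)$,
\begin{equation}\label{sep}
z_{13}V_{12}^*(H\ot\F)=0\quad\Longrightarrow\quad z=0 .
\end{equation}

\emph{From functors to actions.} Let $\tau$ be a C*-functor satisfying
{\it(c1)} and {\it(c2)}. Start from a faithful nondegenerate representation of
$N$ on $K_0$. The construction of $K$, $\alpha$ and $X_\xi$, and
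Proposition~\ref{columns}, apply without change. By {\it(c1)}, the maps
$\xi\mapsto X_\xi$ are isometric. Let $\F_u$ be their images, and put
$\F=\F_\rho$. The continuity axiom gives $\F_{L\times\rho}=[L\ot\F]$. Hence
$$\F_{\rho\times u}=\widetilde\F_u,\qquad
\F_{\rho\times\rho}=[V_{12}^*(H\ot\F)].$$
Since $N=[\F^*\F]$ acts nondegenerately on $\E_u$, we have
$\F_u=[\F_{13}^*\F_{\rho\times u}]$. This is \eqref{Fu}.

Let $B$ be the closed span of the components of $\F$. For $u=\rho$, the last
equality and the first identity in \eqref{i1} give $\F=[\alpha(B)^*\F]$. The
second identity and regularity give $[\alpha(B)(H\ot1)]=[H\ot B]$. Therefore
$$B=[(H^*\ot1)\alpha(B)^*\F]=[B^*B].$$
So $B$ is a C*-algebra. It is nondegenerate on $K$ because $N$ is. From
$V\in M(\K\ot C)$ we obtain
$$[(C\ot1)\alpha(B)]=[(H^*\ot C\ot1)V_{12}\F_{13}]=C\ot B,$$
so $\alpha$ is a continuous action on $B$. We have $[\F^*(H\ot B)]=[B^*B]=B$.
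By \eqref{i2},
$$\F B\subseteq[(1\ot H^*\ot1)\F_{\rho\times\rho}]=[H\ot B].$$
Thus $\F\subseteq\Lin(B,H\ot B)$. Both $\alpha(B)$ and $\hat C\ot1$ preserve
$\F$, so $Q_r\F\subseteq\F$.

On $\F_{\rho\times\rho}$, the operator $S_\xi S_\eta^*$ is left multiplication
by $(X_\xi X_\eta^*)_{13}$. The operator $(f\ot1)_\star S_\zeta$ of {\it(c2)}
is left multiplication by $((a\ot1)\alpha(b))_{13}$, where
$b=(e^*\ot1)X_\zeta$. Hence $z\mapsto z_{13}$ represents the C*-algebra
generated by $\F\F^*$ and $Q_r$ on $\F_{\rho\times\rho}$. By \eqref{sep} this
representation is faithful, hence isometric. So {\it(c2)} says exactly that
$\F\F^*\subseteq Q_r$. We have obtained a proper action whose functor
\eqref{Fu} is isomorphic to $\tau$.

\emph{From actions to functors.} Let $(B,\alpha,\F)$ be proper. Since
$\F\F^*\F\subseteq\F$, we have $\F=[\F\F^*\F]=[Q_r\F]=[\F N]$. Let $B_1$ be the
closed span of the components of $\F$. Continuity of $\alpha$ gives
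$[(H^*\ot1)Q_r]=[H^*\ot B]$, so $B_1=[BB_1]$. Also
$[B_1^*B]=[\F^*(H\ot B)]=B$. Hence $B_1=B$.

Apply $\kappa$ to the second leg of $u_{12}^*V_{23}u_{12}=u_{13}V_{23}$. This
gives $\tilde u_{12}^*W_{32}\tilde u_{12}=u_{13}W_{32}$, and so
$\tilde u^*(1\ot\hat C)\tilde u\subseteq M(\K(H_u)\ot\hat C)$. Moreover,
$\tilde u_{12}$ commutes with $1\ot\alpha(B)$. It follows that $(Q_r)_{13}$
preserves $\widetilde\F_u$. In particular
$\F\cdot\F_u\subseteq\widetilde\F_u$. By \eqref{sigma},
$\widetilde\F_{u\times v}=[(\sigma_u^*\ot1\ot1)(H_u\ot\widetilde\F_v)]$, whence
$$\widetilde\F_u\cdot\F_v\subseteq\widetilde\F_{u\times v},\qquad
(\widetilde\F_u)_{124}^*\widetilde\F_{u\times v}\subseteq\F_v .$$
The first inclusion gives $\F_u\cdot\F_v\subseteq\F_{u\times v}$. The second
gives
$$(\F_u)_{13}^*\F_{u\times v}\subseteq
[(\widetilde\F_u)_{124}^*(\F\F^*)_{14}\widetilde\F_{u\times v}]
\subseteq\F_v .$$
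We have $\F_\one=N$, and $N$ acts nondegenerately on $\F_u$ because
$\F=[\F N]$. The space $\F_u$ is the closed span of the elements
$c(e)=X_{13}^*(\sigma_u^*\ot1)(e\ot Y)$, with $X,Y\in\F$ and $e\in H_u$. They
satisfy $(f\ot1)c(e)=c(fe)$ and $\|c(e)\|\le\|X\|\,\|Y\|\,\|e\|$. This proves
functoriality and the continuity axiom. So \eqref{Fu} is a C*-functor.

We next show that $\F_\rho=\F$. The unitary $WV\sigma_\rho^*=WV\Sigma\tilde V$
is an endomorphism of $H\times\rho$, so it lies in $\Lin(H)\ot\hat A$. It
commutes with $1\ot A$, by the two formulas for $\Delta$. As $A'\cap\hat A=\C$,
it lies in $\Lin(H)\ot1$. Hence $V\sigma_\rho^*\in M(\K\ot\hat C)$, and this
unitary maps $[H\ot\F]$ onto itself. By \eqref{i1},
$$\F_\rho=[\F_{13}^*V_{12}^*(H\ot\F)]=[\alpha(B)\F]=\F .$$
Now {\it(c1)} holds, since $(1\ot n)\F=0$ implies $nB=0$. Condition {\it(c2)}
follows from $\F\F^*\subseteq Q_r$, by the description of its operators given
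above.

\emph{The functor determines the action.} Apply the first construction to the
functor \eqref{Fu} of a proper action $(B,\alpha,\F)$. The algebra $B$ acts on
$K=\F\ot_NK_0$ by $\beta(b)(Y\ot k)=\alpha(b)Y\ot k$. For $\xi,Y\in\F$ we have
$V_{12}\xi_{13}Y_{23}=(\id\ot\alpha)(\xi)Y$, so that
$X_\xi=(\id\ot\beta)(\xi)$. Hence $\beta$ maps $(B,\alpha,\F)$ equivariantly
onto the reconstructed action, and it is the identity on $N$.

If $\beta(b)=0$, then $\alpha(b)\F=0$. Since $W_{12}$ preserves $[H\ot\F]$,
$$V_{12}\alpha(b)_{13}V_{12}^*(H\ot\F)
=W_{12}^*(1\ot\alpha(b))W_{12}(H\ot\F)=0 .$$
By \eqref{sep}, $\alpha(b)=0$, and so $b=0$. Thus $\beta$ is an isomorphism.
Both constructions respect isomorphisms, and the proof is complete.
\end{proof}

Let us compare this with the compact case. There {\it(c1)} is automatic,
because $\one$ is contained in $\rho$. Condition {\it(c2)} is automatic too: for
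finite-dimensional $u$ and $\eta\in\E_u$ one has
$S_\eta^*=(R_u^*\ot1)_\star S_{\eta^\bullet}$, where $R_u$ comes from the
conjugate equations and $\eta^\bullet$ is the conjugate vector of \cite{N}.
Moreover, every continuous action has exactly one space $\F$, namely that of all
equivariant elements of $H\ot B$ (see \cite{M,Bu}). So for compact $G$,
Theorem~\ref{cstar} is \cite[Theorem 2.2]{N}. For noncompact $G$ we have proved
the equivalence between principal bundles and strong functors only in the von
Neumann setting.

\end{document}
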